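\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Proof}{\noindent{\it Proof.}\ }
\newcommand{\qeda}{\hfill$\square$\medskip}
\title{\bf Uniqueness without conditions at infinity\\
for polyharmonic equations with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We study whether Brezis' uniqueness theorem extends to
$(-\Delta)^mu+|u|^{q-1}u=f$ in $\R^N$, for $m\geq2$, $f\in L^1_\loc$ and $u\in L^q_\loc$.
If $m\geq3$ it holds for all $q>1$ exactly when $N\leq2m+2$. If $m=2$ it holds for all $q>1$
when $N\leq7$, and it fails for large $q$ when $N\geq9$, even for smooth data and positive
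solutions which tend to zero. In high dimension it holds exactly when $q\leq\frac N{N-2m}$.}

\tableofcontents

\section{Introduction}
The subject of this article is the uniqueness of solutions of
\begin{equation}\label{eq}
(-\Delta)^mu+|u|^{q-1}u=f
\end{equation}
in $\R^N$, where $m$ is a positive integer and $q>1$. A {\it solution} is a function
$u\in L^q_\loc$ which satisfies (\ref{eq}) in the sense of distributions. Nothing is assumed
about its sign or its growth. We say that {\it property} (U) holds if for every real
$f\in L^1_\loc(\R^N)$ there is at most one real solution. For $m=1$ the following facts are
classical.\smallskip

\noindent 1- For every $N$ and $q$ property (U) holds, and a solution exists (Brezis \cite{Br}).\smallskip

\noindent 2- In a bounded domain the Dirichlet problem with $f\in L^1$ has a unique solution
(Brezis and Strauss \cite{BS}).\smallskip

\noindent 3- The difference of two solutions in a domain $\Omega$ is bounded by
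$C(\dist(x,\partial\Omega))^{-\frac2{q-1}}$. This follows from Kato's inequality \cite{Ka}
and the estimate of Keller \cite{Ke} and Osserman \cite{Os}.\smallskip

When $m\geq2$ the operator is still strictly monotone, but Kato's inequality and the
comparison principle are lost. Bernis \cite{Be} used local energy estimates to prove existence
and uniqueness in $H^m_\loc\cap L^{q+1}_\loc$, for data in the dual class, when
$(N-2m)q<N+2m$. For $m=2$, D'Ambrosio and Mitidieri \cite{DM} obtained Liouville and uniqueness
theorems for distributional solutions by means of weighted Hardy--Rellich inequalities.
The question is whether Brezis' theorem holds without restrictions on $N$ and $q$.
We know of no earlier counterexample.

We show that the answer depends on the dimension. Set
$$
\alpha=\frac{2m}{q-1},\qquad N_2=7,\qquad N_m=2m+2\quad\text{if }m\geq3.
$$
Our first result requires no local energy bound.\medskip

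\noindent{\bf Theorem A} {\it Let $m\geq2$ and $q>1$. Assume either that $N\leq N_m$, or that
$N>N_m$ and $q\leq\frac N{N-2m}$. Then for every distribution $f$, equation (\ref{eq}) has at
most one real or complex solution in $\R^N$. If $N\leq N_m$, two solutions in a domain
$\Omega$ with the same $f$ satisfy
\begin{equation}\label{KO}
|u_1(x)-u_2(x)|\leq C_{m,q}\left(\dist(x,\partial\Omega)\right)^{-\alpha}
\quad\text{for almost all }x\in\Omega.
\end{equation}}

The dimensions $N_m$ come from Maz'ya's work \cite{Ma1}, \cite{Ma2} on the Wiener test: they
are the last ones in which $(-\Delta)^m$ is positive with the weight of its fundamental
solution. We combine this positivity with duality in the manner of Stampacchia \cite{St}.
For $m=2$ the final Liouville step is close to the method of \cite{DM}. The next two theorems,
which are the main results, show that a restriction on $N$ is necessary.\medskip

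\noindent{\bf Theorem B} {\it Let $m\geq2$ and $N\geq\max\{9,2m+3\}$. There exists
$\gamma\in(0,\frac{N-2m}2)$, depending on $m$ and $N$, with the following property.
If $q\geq1+\frac{2m}\gamma$, there is $f\in C^\infty(\R^N)$ for which (\ref{eq}) has two
distinct smooth positive radial solutions, both $O(|x|^{-\alpha})$ at infinity.
When $m=2$ one can take any $\gamma\in(0,\frac{N-4}2)$ such that
\begin{equation}\label{gam}
\tau^\gamma(N-4-N\tau^2)\geq4\quad\text{for some }\tau\in(0,1).
\end{equation}}

For $m=2$ this covers all $q\geq45$ when $N\geq9$ (take $\gamma=\frac1{11}$, $\tau=0.15$).
It also covers $\Delta^2u+u^3=f$ when $N\geq24$ (take $\gamma=2$, $\tau^2=0.4$).
Uniqueness also fails for a purely local reason, at exponents which lie inside the range of
\cite{Be}.\medskip

\noindent{\bf Theorem B'} {\it Let $m$, $N$ and $\gamma$ be as in Theorem B, and let
$\frac N{N-2m}<q\leq\frac{N-\gamma}{N-2m-\gamma}$.\smallskip

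\noindent 1- There is $f\in L^1_\loc(\R^N)$ for which (\ref{eq}) has two distinct positive
solutions which tend to zero at infinity.\smallskip

\noindent 2- For every bounded domain $\Omega$ there is a compactly supported $f\in L^1(\Omega)$
for which (\ref{eq}) has two distinct solutions in $L^q(\Omega)$, each of which coincides near
$\partial\Omega$ with an element of $H^m_0(\Omega)$.}\medskip

The difference of the two solutions oscillates periodically in $\ln|x|$ to leading order, and
it is produced by parametric resonance. Resonance is possible when the fundamental-solution
potential of a uniformly charged sphere is more than twice as large at the centre as on the
sphere. An overshoot of this kind for capacitary potentials is used by Li \cite{Li} to
construct unbounded solutions of the linear Dirichlet problem in irregular domains.

These results determine the critical dimension.\medskip

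\noindent{\bf Theorem C} {\it 1- If $m\geq3$, property (U) holds for all $q>1$ if and only if
$N\leq2m+2$.\smallskip

\noindent 2- If $m=2$, it holds for all $q>1$ when $N\leq7$, and fails for all $q\geq45$ when
$N\geq9$.\smallskip

\noindent 3- For complex data and solutions and any $m\geq2$, uniqueness holds for all $q>1$
if and only if $N\leq N_m$.}\medskip

In high dimension they also determine the critical exponent.\medskip

\noindent{\bf Theorem D} {\it For every $m\geq2$ there is $N^*_m$ such that, if $N\geq N_m^*$,
property (U) holds if and only if $q\leq\frac N{N-2m}$. One can take $N_2^*=89$.}\medskip

Two points are not settled here. The first is property (U) for $(m,N)=(2,8)$ and $q>2$, where
the ratio of the two values of the potential is exactly $2$. The second is the exact set of
exponents for which (U) holds when $N_m<N<N_m^*$.

\section{The weighted energy method}
We write $L=(-\Delta)^m$ and $g(z)=|z|^{q-1}z$. For $N>2m$ we denote by
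$\Gamma=c_{m,N}|x|^{2m-N}>0$ the fundamental solution of $L$, and by $\mathcal D^{m,2}$ the
completion of $C^\infty_c(\R^N)$ for the norm $\|\nabla^m\phi\|_2$. If $Y_k$ is a spherical
harmonic of degree $k$, then
\begin{equation}\label{symb}
L(r^sY_k)=P_k(s)r^{s-2m}Y_k,\qquad
P_k(s)=\prod_{j=0}^{m-1}(k+2j-s)(k+N-2-2j+s).
\end{equation}
In this section functions may be complex valued.

\subsection{Preliminary inequalities}
The first lemma is the energy estimate of Bernis \cite{Be}.

\begin{lemma}\label{energy}
Let $1\leq p\leq2$, $w\in L^{p'}_\loc(B_2)$ and $Lw\in L^p_\loc(B_2)$.\smallskip

\noindent 1- If $\re(\bar wLw)\leq0$, then $w\in H^m_\loc(B_2)$ and
$\|w\|_{H^m(B_{3/2})}\leq C\|w\|_{L^2(B_2)}$.\smallskip

\noindent 2- If $\re(\bar wLw)\leq-c|w|^{q+1}$ with $c>0$, then $\int_{B_1}|w|^{q+1}\leq C(m,N,q,c)$.
\end{lemma}
\Proof Let $\zeta\in C_c^\infty(B_2)$, with $0\leq\zeta\leq1$ and $\zeta=1$ on $B_{3/2}$.
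Fix an integer $k>2m\frac{q+1}{q-1}$, and for smooth $w$ put
$I_j=\int\zeta^{k-2(m-j)}|\nabla^jw|^2$. Integration by parts gives
$$
I_j\leq C(I_{j-1}I_{j+1})^{\frac12}+C(I_{j-1}I_j)^{\frac12}\qquad(1\leq j<m).
$$
By induction, $I_j\leq\epsilon I_m+C_\epsilon I_0$ for $j<m$. Hence
$$
\re\int\zeta^k\bar wLw\geq I_m-C\sum_{j<m}(I_jI_m)^{\frac12}\geq\frac12I_m-CI_0.
$$
The mollifications of a general $w$ satisfy $\bar w_\epsilon Lw_\epsilon\to\bar wLw$ in
$L^1_\loc$, so the inequality between the extreme terms persists. This proves assertion 1.
For assertion 2 we use in addition $\zeta^{k-2m}|w|^2\leq\epsilon\zeta^k|w|^{q+1}+C_\epsilon$.\qeda

The positivity statement in the next lemma is due to Maz'ya \cite{Ma1}. We recall the proof.

\begin{lemma}\label{weight}
Let $N>2m$. For $U\in C_c^\infty(\R^N)$,
\begin{equation}\label{wid}
\re\int\Gamma\,\bar ULU=\frac12|U(0)|^2+Q(U),
\end{equation}
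where $Q$ is a quadratic form such that
$$
|Q(U)|\leq C[U]^2,\qquad[U]^2:=\sum_{j=1}^m\int|x|^{2j-N}|\nabla^jU|^2.
$$
If $N=N_m$, then $Q\geq0$.
\end{lemma}
\Proof We expand $|U(0)|^2=\int\Gamma L(|U|^2)$ by Leibniz' rule. Apart from $2\re(\bar ULU)$,
each product has at least one derivative on each factor. We integrate by parts until neither
factor has more than $m$. What remains is a sum of integrals of
$\partial^c\Gamma\,\partial^aU\,\partial^b\bar U$, with $1\leq|a|,|b|\leq m$ and
$|a|+|b|+|c|=2m$. This gives (\ref{wid}) and the bound on $Q$.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then
$[U-U\chi(\frac{\ln|x|}{\ln\epsilon})]\to0$ as $\epsilon\to0$, so it is enough to prove
$Q(U)\geq0$ when $U$ vanishes near $0$. By (\ref{symb}) and Plancherel's formula in $\ln|x|$,
this follows from $\re P_k(i\xi)\geq0$ for all $k$ and all real $\xi$. If $N=2m+2$,
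$$
\re P_k(i\xi)=\left(k(k+2m)+\xi^2\right)\prod_{j=1}^{m-1}\left((k+2j)^2+\xi^2\right)\geq0.
$$
If $m=2$ and $N=7$,
$$
\re P_k(i\xi)=\left(k(k+5)+\xi^2\right)\left((k+2)(k+3)+\xi^2\right)-5\xi^2\geq0.
$$
\qeda

\begin{lemma}\label{sup}
Let $N=N_m$, $w\in L^\infty_\loc(B_2)$, $Lw\in L^1_\loc(B_2)$ and $\re(\bar wLw)\leq0$.
Then $\|w\|_{L^\infty(B_{1/2})}\leq C\|w\|_{L^2(B_2)}$.
\end{lemma}
\Proof Take $\eta\in C_c^\infty(B_{3/2})$ equal to $1$ on $B_1$. We apply Lemma \ref{weight},
centred at $x\in B_{1/2}$, to $\eta w_\epsilon$. The commutator $[L,\eta]$ has order $2m-1$,
and it is supported where $\Gamma(x-\cdot)$ is smooth. After integration by parts its
contribution is at most $C\|w_\epsilon\|^2_{H^m(B_{3/2})}$. Therefore
$$
\frac12|w_\epsilon(x)|^2\leq
\Gamma*\left(\eta^2\left(\re(\bar w_\epsilon Lw_\epsilon)\right)_+\right)(x)
+C\|w_\epsilon\|^2_{H^m(B_{3/2})}.
$$
The convolution tends to $0$ in $L^1(B_{1/2})$, and we conclude by Lemma \ref{energy}-1.\qeda

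\subsection{Regularity by duality}
We use the Stein--Weiss inequality \cite{SW}. It states that
$$
\left\||x|^{-b}\left(|x|^{-\lambda}*F\right)\right\|_r\leq C\left\||x|^aF\right\|_p
$$
if $0<\lambda<N$, $1<p\leq r<\infty$, $a<\frac N{p'}$, $b<\frac Nr$, $a+b\geq0$ and
$\frac1r=\frac1p+\frac{\lambda+a+b}N-1$.

\begin{proposition}\label{reg}
Let $w$ and $Vw$ be locally integrable in an open set, with $Lw+Vw=0$ and
$|V|\leq c_0\re V$ for some $c_0>0$.\smallskip

\noindent 1- If $N=N_m$, then $w\in L^\infty_\loc$.\smallskip

\noindent 2- If $N>2m$ and $V\in L^{N/2m}_\loc$, then $w\in L^{p'}_\loc$ and $Lw\in L^p_\loc$,
where $p=\frac{2N}{N+2m}$.
\end{proposition}
\Proof {\it Step 1: The dual problem.} Since $Lw\in L^1_\loc$, we have $w\in W^{2m-1,s}_\loc$
for $1\leq s<\frac N{N-1}$. Let $B$ be a ball with closure in the open set, and let
$\eta\in C_c^\infty(B)$. Then $W=\eta w$ satisfies
$$
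LW+VW=e,\qquad e:=[L,\eta]w\in L^1.
$$
Put $V_n=V{\bf1}_{B\cap\{|V|\leq n\}}$. For $\psi$ bounded with compact support, the
Lax--Milgram lemma gives a unique $\phi=T_n\psi\in\mathcal D^{m,2}$ with $L\phi+V_n\phi=\psi$.
The operator $T_n$ is symmetric for the bilinear pairing $\int\psi\psi'$. Moreover
\begin{equation}\label{rep}
\phi=\Gamma*(\psi-V_n\phi).
\end{equation}
Hence $\phi\in W^{2m,s}_\loc$ for all $s<\infty$, and $\nabla^j\phi=O(|x|^{2m-N-j})$ at
infinity. By truncation and mollification Lemma \ref{weight} applies to $\phi$, with any centre
$x$. Writing $\Gamma_x=\Gamma(x-\cdot)$, we get
\begin{equation}\label{dual}
\frac12|\phi(x)|^2+\int\Gamma_x\re V_n\,|\phi|^2
\leq\int\Gamma_x|\phi||\psi|-Q(\phi(x+\cdot)).
\end{equation}
By mollifying $W$ we also obtain $\int W\psi=\int e\phi+\int(V_n-V)W\phi$.
Since $VW\in L^1$, it follows that
\begin{equation}\label{lim}
\int W\psi=\lim_{n\to\infty}\int e\,T_n\psi
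\qquad\text{whenever}\quad\sup_n\|T_n\psi\|_\infty<\infty.
\end{equation}

\noindent{\it Step 2: Assertion 1.} After scaling we may take $B=B_3$ and $\eta=1$ on $B_2$.
As $Q\geq0$, inequality (\ref{dual}) gives $\|T_n\psi\|_\infty\leq2\|\Gamma*|\psi|\|_\infty$,
so (\ref{lim}) applies. Since $N_m<4m$ we have $\Gamma\in L^2_\loc$. Thus
$\|T_n\psi\|_\infty\leq C\|\psi\|_2$ for $\psi$ supported in $B_4$, and by symmetry
$$
\|T_n\psi\|_{L^2(B_4)}\leq C\|\psi\|_1.
$$
Now let $\psi$ be supported in $B_1$. Then $\re(\bar\phi L\phi)\leq0$ outside $\overline B_1$.
Lemma \ref{sup} yields $|T_n\psi|\leq C\|\psi\|_1$ on $\overline B_3\setminus B_2$, a set which
contains the support of $e$. By (\ref{lim}), $|\int w\psi|\leq C\|e\|_1\|\psi\|_1$, so
$w\in L^\infty(B_1)$.\smallskip

\noindent{\it Step 3: Assertion 2.} Let $\epsilon=\|V\|_{L^{N/2m}(B)}$, which is small when $B$
is small. By (\ref{rep}), for $1\leq j\leq m$,
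$$
|\nabla^j\phi|\leq C|y|^{2m-j-N}*\left(|\psi|+|V_n\phi|\right).
$$
The part containing $\psi$ is at most $C_\psi(1+|y|)^{2m-j-N}$, so its contribution to
$[\phi(x+\cdot)]^2$ is bounded independently of $x$ and $n$. For the other part we use the
Stein--Weiss inequality centred at $x$, with
$$
\lambda=N-2m+j,\qquad a=m-\tfrac N2,\qquad b=\tfrac N2-j,\qquad r=2,
$$
and then H\"older's inequality. This gives
$$
[\phi(x+\cdot)]^2\leq C_\psi+C\left\|\Gamma_x^{1/2}V_n\phi\right\|_p^2
\leq C_\psi+C\epsilon\int\Gamma_x|V_n||\phi|^2.
$$
For small $\epsilon$ the last term is absorbed by the left-hand side of (\ref{dual}).
Hence $\|\phi\|_\infty^2\leq C_\psi(1+\|\phi\|_\infty)$, and (\ref{lim}) applies.

Assume that $w\in W^{2m-1,s}_\loc$ for some $s\in(1,p]$, and define
$\frac1\ell=\frac1s-\frac{2m}N>0$. We have $\phi\in L^{s'}$ because $s'>\frac N{N-2m}$.
The Hardy--Littlewood--Sobolev inequality and (\ref{rep}) give
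$$
\|\phi\|_{s'}\leq C\|\psi\|_{\ell'}+C\epsilon\|\phi\|_{s'}.
$$
If $B$ is small enough, (\ref{lim}) then implies $|\int W\psi|\leq C\|e\|_s\|\psi\|_{\ell'}$.
Thus $w\in L^\ell_\loc$, $Lw=-Vw\in L^s_\loc$ and $w\in W^{2m,s}_\loc$. By the Sobolev
embedding we can replace $s$ by $\min\{p,\frac{Ns}{N-s}\}$. After finitely many steps $s=p$
and $\ell=p'$.\qeda

\subsection{Proof of Theorem A}
Let $w=u_1-u_2$. Put $V=(g(u_1)-g(u_2))/w$ where $w\neq0$, and $V=0$ elsewhere.
Then $Lw+Vw=0$ and $Vw\in L^1_\loc$. The usual inequalities for $g$ give, where $w\neq0$,
$$
c(|u_1|+|u_2|)^{q-1}\leq\re V\leq|V|\leq C(|u_1|+|u_2|)^{q-1}.
$$
In particular $\re(\bar wLw)\leq-c|w|^{q+1}$. This inequality is invariant under
$w\mapsto R^\alpha w(R\,\cdot)$. So, whenever the integrability assumption of Lemma
\ref{energy} holds in $B_{2R}$,
\begin{equation}\label{mean}
R^{-N}\int_{B_R}|w|^{q+1}\leq CR^{-\alpha(q+1)}=CR^{-2\alpha-2m}.
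\end{equation}

If $N\leq N_m$, we add dummy variables and assume $N=N_m$. By Proposition \ref{reg}-1, $w$ is
locally bounded. Lemma \ref{sup} and (\ref{mean}) give
$\|w\|_{L^\infty(B_{R/2})}\leq CR^{-\alpha}$ whenever $B_{4R}\subset\Omega$.
This is (\ref{KO}), and it shows that $w=0$ when $\Omega=\R^N$.

If $N>N_m$ and $q\leq\frac N{N-2m}$, then $V\in L^{q'}_\loc\subset L^{N/2m}_\loc$.
By Proposition \ref{reg}-2, (\ref{mean}) holds. Since $\alpha\geq N-2m$, letting $R\to\infty$
gives $w=0$.\qeda

\section{Oscillating solutions of a linear equation}
From now on functions are real unless otherwise stated. In this section $N>2m$ and
$0<\alpha<N-2m$. With $t=\ln r$ and $D=\frac d{dt}$, formula (\ref{symb}) reads
\begin{equation}\label{EF}
L\left(r^{-\alpha}W(\ln r)\right)=r^{-\alpha-2m}P_0(D-\alpha)W.
\end{equation}
The roots of $P_0(\cdot-\alpha)$ are real. We look for a positive periodic potential which
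creates a periodic solution.

\subsection{A resonance criterion}
Let $h(y)$, $y\geq0$, be the mean of $|y\sigma-\sigma_0|^{2m-N}$ over $\sigma\in S^{N-1}$,
where $\sigma_0$ is a unit vector. The function $h$ is continuous, and
$h(y)=y^{2m-N}h(1/y)$. The potential of the surface measure of the unit sphere is $c\,h(|x|)$
with $c>0$. Therefore
\begin{equation}\label{green}
P_0(D)\left(c\,h(e^t)\right)=\delta_0.
\end{equation}
For $\tau,\theta\in(0,1)$ we define
$$
S_\tau(\theta)=\sum_{n\geq1}(-1)^n\theta^nh(\tau^n),\qquad
\Sigma(\alpha,\tau)=h(1)+S_\tau(\tau^\alpha)+S_\tau(\tau^{N-2m-\alpha}).
$$

\begin{proposition}\label{res}
Assume that $\Sigma(\alpha,\tau)<0$, and let $T=-\ln\tau$. Then there exist a smooth
$T$-periodic function $a>0$ and a smooth function $W\not\equiv0$ such that
\begin{equation}\label{hill}
P_0(D-\alpha)W+aW=0,\qquad W(t+T)=-W(t).
\end{equation}
\end{proposition}
\Proof The function $F(t)=ce^{\alpha t}h(e^t)$ decays exponentially as $t\to\pm\infty$.
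By (\ref{green}) it satisfies $P_0(D-\alpha)F=\delta_0$. Hence
$G(t)=\sum_{n\in\mathbb Z}(-1)^nF(t+nT)$ satisfies
$$
G(t+T)=-G(t),\qquad P_0(D-\alpha)G=\sum_{n\in\mathbb Z}(-1)^n\delta_{nT},\qquad
G(0)=c\,\Sigma(\alpha,\tau)<0.
$$
For a potential $a$, let $M(a)$ be the transfer matrix on $[0,T]$ of the equation in
(\ref{hill}), in the variables $(W,\dots,W^{(2m-1)})$. Put $d(a)=\det(I+M(a))$. There is a
nonzero antiperiodic solution exactly when $d(a)=0$. Since the characteristic roots are real,
$d(0)>0$.

The potential $\lambda\delta_{T/2}$ imposes on $W^{(2m-1)}$ the jump
$(-1)^{m+1}\lambda W(\frac T2)$. It changes $M(0)$ by $\lambda$ times a matrix of rank one, so
$\lambda\mapsto d(\lambda\delta_{T/2})$ is affine. It vanishes at $\lambda_0=-1/G(0)>0$,
because $G(\cdot-\frac T2)$ is then an antiperiodic solution. Therefore
$d(2\lambda_0\delta_{T/2})=-d(0)<0$.

Let $a_\epsilon>0$ be smooth and $T$-periodic, with $a_\epsilon\rightharpoonup\delta_{T/2}$ on
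$[0,T]$. By Gronwall's lemma the solutions with given initial data are bounded in
$C^{2m-1}([0,T])$, uniformly in $\epsilon$. Passing to the limit in the variation of constants
formula, we get $M(2\lambda_0a_\epsilon)\to M(2\lambda_0\delta_{T/2})$. Thus
$d(2\lambda_0a_\epsilon)<0<d(0)$ for small $\epsilon$. By continuity
$d(\lambda a_\epsilon)=0$ for some $\lambda\in(0,2\lambda_0)$, and we take
$a=\lambda a_\epsilon$.\qeda

\subsection{The admissible exponents}
We call $\gamma\in(0,\frac{N-2m}2)$ {\it admissible in dimension $N$} if there is
$\tau\in(0,1)$ such that
$$
\Sigma(\alpha,\tau)<0\quad\text{for all }\alpha\in(0,\gamma]\cup[N-2m-\gamma,N-2m).
$$

\begin{lemma}\label{adm}
Let $m\geq2$.\smallskip

\noindent 1- If $N\geq\max\{9,2m+3\}$, there is an admissible $\gamma$.\smallskip

\noindent 2- Every $\gamma>0$ is admissible in all sufficiently high dimensions.\smallskip

\noindent 3- If $m=2$, every $\gamma\in(0,\frac{N-4}2)$ which satisfies (\ref{gam}) is admissible.
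\end{lemma}
\Proof Write $(z)_j=z(z+1)\cdots(z+j-1)$. Pizzetti's formula for spherical means of
polyharmonic functions gives
$$
h(y)=\sum_{j=0}^{m-1}(-1)^j\binom{m-1}j\frac{(\frac N2-m)_j}{(\frac N2)_j}\,y^{2j}
\qquad(0\leq y\leq1).
$$
By the Chu--Vandermonde identity,
$$
H(m,N):=h(1)=\prod_{j=0}^{m-2}\frac{2m+2j}{N+2j}.
$$
This number decreases to $0$ as $N\to\infty$. We have $H(2,N)=\frac4N$,
$H(3,9)=\frac{16}{33}$, and
$$
\frac{H(m+1,2m+5)}{H(m,2m+3)}=\frac{16m^2+16m-12}{16m^2+16m+3}<1.
$$
Consequently $H<\frac12$ when $N\geq\max\{9,2m+3\}$.

Next, $|h(y)-1|\leq2^{m-1}y^2$ on $[0,1]$. If $2^m\tau^2\leq\frac14$, it follows that
\begin{equation}\label{S}
S_\tau(\theta)\leq-\frac\theta{1+\theta}+2^m\tau^2\theta\leq-\frac\theta4.
\end{equation}
For the values of $\alpha$ under consideration, one of the numbers $\tau^\alpha$ and
$\tau^{N-2m-\alpha}$ is at least $\tau^\gamma$. The other gives a negative contribution to
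$\Sigma$.\smallskip

\noindent 1- Fix $\tau$ with $2^m\tau^2<\min\{\frac14,\frac12-H\}$. By (\ref{S}),
$$
\Sigma(\alpha,\tau)<H+2^m\tau^2-\frac{\tau^\gamma}{1+\tau^\gamma},
$$
and the right-hand side is negative for small $\gamma$.\smallskip

\noindent 2- Take $2^m\tau^2=\frac14$. Then $\Sigma(\alpha,\tau)<H-\frac14\tau^\gamma$, which is
negative for large $N$.\smallskip

\noindent 3- Here $h(y)=1-\frac{N-4}Ny^2$ on $[0,1]$. For every $\tau\in(0,1)$,
$$
S_\tau(\theta)=-\frac\theta{1+\theta}+\frac{N-4}N\,\frac{\theta\tau^2}{1+\theta\tau^2}<0,
\qquad
H+S_\tau(\theta)=\frac{4-\theta(N-4-N\tau^2)}{N(1+\theta)(1+\theta\tau^2)}.
$$
Under (\ref{gam}) the last expression is nonpositive when $\theta\geq\tau^\gamma$.\qeda

\section{Non-uniqueness}
We return to $\alpha=\frac{2m}{q-1}$, so that $\alpha q=\alpha+2m$. In Theorems B and B' we
take for $\gamma$ any admissible number, as provided by Lemma \ref{adm}.

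\subsection{From the linear to the nonlinear equation}
By the implicit function theorem there are $s_0>0$ and a smooth function $z$ on $[-s_0,s_0]$
such that
$$
z(s)>|s|,\qquad q\int_0^1\left(z(s)+\theta s\right)^{q-1}d\theta=1.
$$
Thus $g(z(s)+s)-g(z(s))=s$.

\begin{lemma}\label{nl}
Let $w\not\equiv0$ and $V>0$ be smooth in an open set, with $Lw+Vw=0$. Put
$\rho=V^{\frac1{q-1}}$ and assume that $w/\rho$ is bounded. For small $\delta>0$ the functions
\begin{equation}\label{u12}
u_1=\rho\,z(\delta w/\rho),\qquad u_2=u_1+\delta w
\end{equation}
are distinct, smooth, positive and bounded by $C\rho$, and $Lu_1+g(u_1)=Lu_2+g(u_2)$.
\end{lemma}
\Proof By homogeneity, $g(u_2)-g(u_1)=\rho^q\,\delta w/\rho=\delta Vw=-L(u_2-u_1)$.\qeda

\subsection{Proof of Theorem B}
We have $\alpha\leq\gamma<\frac{N-2m}2$. Let $a$ and $W$ be given by Proposition \ref{res}.
Choose a smooth positive radial function $V$ on $\R^N$ equal to $r^{-2m}a(\ln r)$ for $r\geq1$.
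Choose a smooth radial function $\chi$ equal to $0$ near the origin and to $1$ for $r\geq1$.
By (\ref{EF}), $w_0=\chi r^{-\alpha}W(\ln r)$ satisfies $Lw_0+Vw_0\in C_c^\infty(\R^N)$.

We use the Hardy--Rellich inequalities
\begin{equation}\label{HR}
\int|x|^{2j-2m}|\nabla^j\psi|^2\leq C\int|\nabla^m\psi|^2
\qquad(\psi\in\mathcal D^{m,2},\ 0\leq j<m).
\end{equation}
Together with the Lax--Milgram lemma, they give a unique $\psi\in\mathcal D^{m,2}$ such that
$$
L\psi+V\psi=-(Lw_0+Vw_0).
$$
It is smooth and radial. By (\ref{HR}) with $j=0,1$, the function $r^{\frac{N-2m}2}\psi$
belongs to $H^1(\R)$ in the variable $\ln r$, so it is bounded. Hence $\psi=o(r^{-\alpha})$ at
infinity.

It follows that $w=w_0+\psi$ is a smooth solution of $Lw+Vw=0$ in $\R^N$ which is not
identically zero, and $|w|\leq C(1+r)^{-\alpha}$. Since $\rho=V^{\frac1{q-1}}$ is comparable to
$(1+r)^{-\alpha}$, Lemma \ref{nl} gives the two solutions, with $f=Lu_1+g(u_1)$.\qeda

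\noindent{\it Remark.} A small multiple of $w$ is a nontrivial smooth real solution of
$w(-\Delta)^mw+|w|^{q+1}\leq0$ in $\R^N$. So the Liouville theorem for this inequality, which
underlies the energy proofs of uniqueness, is false under the assumptions of Theorem B.

\subsection{Proof of Theorem B'}
1- Now $N-2m-\gamma\leq\alpha<N-2m$. With $a$ and $W$ from Proposition \ref{res}, we apply
Lemma \ref{nl} in $\R^N\setminus\{0\}$ to $w=r^{-\alpha}W(\ln r)$ and $V=r^{-2m}a(\ln r)$.
By (\ref{u12}), each $u_i$ is the product of $r^{-\alpha}$ and a smooth periodic function of
$\ln r$. Since $\alpha q=\alpha+2m<N$, we have $u_i\in W^{2m,1}_\loc(\R^N)\cap L^q_\loc(\R^N)$.
So both functions solve (\ref{eq}) in $\R^N$, with the same $f\in L^1_\loc$.\smallskip

\noindent 2- Assume that $0\in\Omega$, and let $\eta\in C_c^\infty(\Omega)$ be equal to $1$
near $0$. Put $v_i=\eta u_i$ and $f_i=Lv_i+g(v_i)\in L^1(\Omega)$. The difference $f_2-f_1$
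vanishes near $0$ and is bounded. Let $G(t)=\frac{|t|^{q+1}}{q+1}$, and consider on
$H^m_0(\Omega)$ the functional
$$
J(\psi)=\int_\Omega\left(\frac12|\nabla^m\psi|^2+G(v_1+\psi)-G(v_1)-g(v_1)\psi-(f_2-f_1)\psi\right).
$$
We have
$$
0\leq G(v_1+\psi)-G(v_1)-g(v_1)\psi\leq C\left(|x|^{-2m}\psi^2+|\psi|^{q+1}\right).
$$
Also $q+1<\frac{2N}{N-2m}$, because $\alpha>\frac{N-2m}2$. By (\ref{HR}) and the Sobolev
inequality, $J$ is finite, continuous, convex and coercive. Its minimizer $\psi$ satisfies
$$
L\psi+g(v_1+\psi)-g(v_1)=f_2-f_1.
$$
Thus $v_2$ and $v_1+\psi$ both solve (\ref{eq}) with $f=f_2$. They are distinct: the function
$|x|^{-m}\psi$ is square integrable, whereas
$|x|^{-m}(v_2-v_1)=\delta\eta r^{-\alpha-m}W(\ln r)$ is not.\qeda

\subsection{Proof of Theorems C and D}
\noindent{\it Proof of Theorem C.} Assertions 1 and 2 follow from Theorems A and B. So does
assertion 3, except when $m=2$ and $N=8$. In that case $P_0(s)=s(s-2)(s+4)(s+6)$, and
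$$
\kappa:=P_0(-\alpha+i)\longrightarrow P_0(i)=-3-56i\qquad\text{as }q\to\infty.
$$
For $\alpha<4$ and $c\in\mathbb C$, the function $u=c|x|^{-\alpha+i}$ solves (\ref{eq}) in
$\R^8$ with
$$
f=c\left(\kappa+|c|^{q-1}\right)|x|^{-\alpha-4+i}\in L^1_\loc.
$$
The derivative of $s\mapsto s^2|\kappa+s^{q-1}|^2$ at $s=1$ is
$2|\kappa+1|^2+2(q-1)(\re\kappa+1)$, which is negative for large $q$. This function is
nonnegative and vanishes at $s=0$, so it is not injective on $[0,\infty)$. Hence two values of
$c$ with different moduli, and suitable arguments, give the same $f$.\qeda

\noindent{\it Proof of Theorem D.} By Lemma \ref{adm}-2 there is $n_1$ such that $\gamma=1$ is
admissible in every dimension $n\geq n_1$. By the same lemma there is
$N_m^*\geq\max\{n_1,9,2m+3\}$ such that $\gamma_1=n_1-2m-1$ is admissible in every dimension
$N\geq N^*_m$.

Let $N\geq N_m^*$. If $q\leq\frac N{N-2m}$, property (U) holds by Theorem A. If
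$q>\frac N{N-2m}$, then $0<\alpha<N-2m$, and there are two cases.\smallskip

\noindent(i) If $\alpha\leq\gamma_1$, the proof of Theorem B gives two solutions.\smallskip

\noindent(ii) If $\alpha>\gamma_1$, there is an integer $n\in[n_1,N]$ with
$n-2m-1\leq\alpha<n-2m$. The proof of Theorem B'-1 gives two solutions in $\R^n$ with the same
locally integrable datum. We regard them as functions on $\R^N$ which do not depend on the
other variables.\smallskip

Finally let $m=2$. Condition (\ref{gam}) holds with $\gamma=1$ and $\tau=\frac12$ in every
dimension $n\geq16$. So we can take $n_1=16$ and $\gamma_1=11$. For $N\geq89$ and $\tau=0.9$,
$$
\tau^{11}(N-4-N\tau^2)\geq0.313\times12.91>4.
$$
Hence $N_2^*=89$ is allowed.\qeda

\end{document}
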